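\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\ZJM}{{\rm Z}^{\rm JM}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SupTr}{SupTr}
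\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title[The supercocenter and center of cyclotomic Sergeev algebras]
{On the supercocenter and the center of cyclotomic Sergeev algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the supercocenter of the cyclotomic Sergeev algebra $\HH_n^g$ for
every cyclotomic polynomial $g$ and every commutative ground ring containing
$\frac12$. In odd level it is free, as conjectured by Li and Shi. In even level
it is an explicit direct sum of cyclic modules, and their conjecture fails in
general. We then compute the center in even level, decide exactly when it
consists of the symmetric polynomials in $x_1^2,\dots,x_n^2$, and classify the
blocks.
\end{abstract}

\maketitle

\section{Introduction}

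The affine Sergeev algebra $\HH_n$ of Nazarov \cite{N} and its cyclotomic
quotients $\HH_n^g$, studied by Brundan and Kleshchev \cite{BK}, are the spin
counterparts of the degenerate affine and cyclotomic Hecke algebras. Brundan
\cite{B} proved that the center of a degenerate cyclotomic Hecke algebra
consists of the symmetric polynomials in the Jucys--Murphy elements. Hu, Mathas,
Shi and Webster \cite{HMSW} have recently proved the same for cyclotomic Hecke
algebras with $q\neq1$ over any field.

For $\HH_n^g$ the answer depends on the parity of the level $d=\deg g$. Ruff
\cite{Ru} showed that for odd $d$ the even center consists of the symmetric
polynomials in $x_1^2,\dots,x_n^2$, and deduced the classification of blocks.
For even $d$ he found additional central elements in the associated graded
algebra, and left the center of $\HH_n^g$ undetermined. Li and Shi \cite{LS}
proved that $\HH_n^g$ is symmetric for odd $d$ and supersymmetric for even $d$,
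and found a basis of the even part of the cocenter $\Tr(\HH_n^g)$. In even level
the center is dual to the even part of the supercocenter $\SupTr(\HH_n^g)$. For
this they obtained a spanning set, hence an upper bound for the dimension of the
center. They conjectured that, over an integral domain containing $\frac12$, the
module $\SupTr(\HH_n^g)_{\bar0}$ is free of the same rank as for the generic
algebra, and proved this for $d=1$ \cite[Section 5]{LS}. As far as we know, both
the conjecture and the dimension of the center in even level have remained open.
We settle them here.

Throughout, $R$ is a commutative ring containing $\frac12$, and $d\geq1$. We put
$m=\lfloor d/2\rfloor$ and write
\[
 g(x)=f(x^2)\quad(d=2m),\qquad g(x)=xf(x^2)\quad(d=2m+1),
\]
with $f$ monic of degree $m$. Let $\PP_n^m$ be the set of $m$-partitions of $n$
and $p_m(n)$ its cardinality, which is $0$ for $n<0$. Let $\PP_n^{\mathsf s,m}$
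be the set of pairs $(\mu,\ula)$ of total size $n$, where $\mu$ is a strict
partition and $\ula=(\lambda^{(1)},\dots,\lambda^{(m)})$ is an $m$-partition.
The conjectured rank is $p_m(n)$ for even $d$. For odd $d$ it is the number of
such pairs with $\ell(\mu)$ even.

Put $\gamma_k=s_1\cdots s_{k-1}\in\HH_k$, and regard $\HH_a\otimes\HH_b$ as a
subalgebra of $\HH_{a+b}$. For $(\mu,\ula)\in\PP_n^{\mathsf s,m}$ define
\[
 \bb_{\mu,\ula}=\Bigl(\bigotimes_{k\in\mu}c_1\gamma_k\Bigr)\otimes
 \bigotimes_{s=1}^m\ \bigotimes_{k\in\lambda^{(s)}}x_1^{2s-1}\gamma_k\ \in\HH_n ,
\]
where the parts of each partition are taken in increasing order. This element
has parity $\ell(\mu)$. Our first result confirms the conjecture in odd level.

\begin{theorem}\label{odd}
If $d=2m+1$, then $\SupTr(\HH_n^g)$ is a free $R$-module, and the classes
$[\bb_{\mu,\ula}]$ with $(\mu,\ula)\in\PP_n^{\mathsf s,m}$ form a basis.
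\end{theorem}

For $d=2m$ we set
\[
 \BB_n^m=\{(\mu,\ula)\in\PP_n^{\mathsf s,m}\mid
 \text{every part of $\lambda^{(m)}$ is larger than $\ell(\mu)$}\},
\]
\[
 P_k=\prod_{i=0}^{k-1}f\bigl(i(i+1)\bigr),\qquad
 P_\mu=P_{\min\mu}\ \ (\mu\neq\emptyset),\qquad P_\emptyset=0 .
\]
Here $\min\mu$ is the smallest nonzero part of $\mu$, and $P_0=1$. The main
result of the paper is the following.

\begin{theorem}\label{even}
If $d=2m$, then there is an isomorphism of $R$-modules
\[
 \bigoplus_{(\mu,\ula)\in\BB_n^m}R/(P_\mu)\ \xrightarrow{\ \sim\ }\ \SupTr(\HH_n^g)
\]
sending the generator indexed by $(\mu,\ula)$ to $[\bb_{\mu,\ula}]$. In
particular, for $n\geq1$, the module $\SupTr(\HH_n^g)_{\bar0}$ is free of rank
$p_m(n)$ if and only if $P_{\lfloor(n-1)/2\rfloor}$ is a unit of $R$.
\end{theorem}

Thus the conjecture fails in every even level for every $n\geq3$, for instance
when $g=x^d$. The odd parts of $\Tr$ and $\SupTr$ coincide, so
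Theorems \ref{odd} and \ref{even} also extend \cite[Theorem 1.3]{LS} from the
even part of the cocenter to the whole cocenter.

Let $\ZJM\subseteq{\rm Z}(\HH_n^g)$ be the subalgebra of symmetric polynomials in
$x_1^2,\dots,x_n^2$.

\begin{theorem}\label{center}
Let $d=2m$ and $n\geq1$. Then ${\rm Z}(\HH_n^g)$ is purely even, $\ZJM$ is a free
$R$-module of rank $p_m(n)$, and as $R$-modules
\[
 {\rm Z}(\HH_n^g)\cong\ZJM\oplus
 \bigoplus_{\substack{(\mu,\ula)\in\BB_n^m\\ \ell(\mu)>0\text{ even}}}\Ann_R(P_\mu).
\]
Moreover, ${\rm Z}(\HH_n^g)=\ZJM$ if and only if
$\Ann_R(P_{\lfloor(n-1)/2\rfloor})=0$.
\end{theorem}

\begin{corollary}\label{field}
Let $d=2m$ and let $R$ be a field.
\begin{enumerate}
\item[(i)] If $f(i(i+1))\neq0$ for all integers $i\geq0$, then
$\dim{\rm Z}(\HH_n^g)=p_m(n)$. Otherwise, if $i\geq0$ is the least integer with
$f(i(i+1))=0$, then
\[
 \dim{\rm Z}(\HH_n^g)=\sum_{r\geq0}p_m\bigl(n-r(2i+2r+1)\bigr).
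\]
\item[(ii)] Every central idempotent of $\HH_n^g$ lies in $\ZJM$. If $R$ is
algebraically closed, two irreducible supermodules lie in the same block if and
only if $\ZJM$ acts on them by the same character.
\end{enumerate}
\end{corollary}

We work with all $n$ at once and make the sum of the supercocenters of the
$\HH_n$ into an algebra. For ordinary cocenters this device appears in
\cite{CLLS,OR}. One explicit relation in this algebra gives the generators in
Theorem \ref{even}. The semisimple theory of Shi and Wan \cite{SW} cannot detect
torsion, so a different deformation is needed to show that there are no further
relations. In level two we present the supercocenter by means of a Lie
superalgebra containing the positive part of the Witt algebra, and we deform
this Lie superalgebra. Our treatment of $\ZJM$ is a triangularity argument in
the spirit of \cite{B,Ru}.

The paper is arranged as follows. Section 2 fixes notation and states the
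results that we quote. In Section 3 we find generators of the supercocenter and
prove Theorem \ref{odd}. Section 4 contains the proof of Theorem \ref{even}, and
Section 5 those of Theorem \ref{center} and Corollary \ref{field}.

\section{Preliminary}

\subsection{Some basics on superalgebras}
For an $R$-superalgebra $A$, let $\Tr(A)$ be the quotient of $A$ by the span of
the commutators $[a,b]=ab-ba$. Let $\SupTr(A)$ be the quotient by the span of
the supercommutators $[a,b]^-=ab-(-1)^{|a||b|}ba$, and write $[a]$ for the class
of $a$ in $\SupTr(A)$. The formation of $\SupTr$ commutes with base change and
with tensor products of superalgebras.

Over an algebraically closed field, a finite dimensional simple superalgebra has
a one-dimensional supercocenter, even in type $\texttt M$ and odd in type
$\texttt Q$. So for semisimple $A$, the dimension of $\SupTr(A)$ is the number
of irreducible supermodules up to parity change.

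\subsection{Cyclotomic Sergeev algebras}
The superalgebra $\HH_n$ has even generators $s_1,\dots,s_{n-1}$,
$x_1,\dots,x_n$ and odd generators $c_1,\dots,c_n$. The $s_j$ satisfy the Coxeter
relations of $\Sym_n$, the $x_j$ commute, and
\begin{gather*}
 c_j^2=1,\quad x_jc_j=-c_jx_j,\quad c_jc_l=-c_lc_j,\quad x_jc_l=c_lx_j\quad(j\neq l),\\
 wc_j=c_{w(j)}w\quad(w\in\Sym_n),\qquad s_jx_l=x_ls_j\quad(l\neq j,j+1),\\
 s_jx_j=x_{j+1}s_j-(1+c_jc_{j+1}).
\end{gather*}
Its quotient by the ideal generated by $g(x_1)$ is $\HH_n^g$. For
$I\subseteq[n]=\{1,\dots,n\}$ let $c_I$ be the product of the $c_j$, $j\in I$, in
increasing order. The monomials $x^\alpha c_Iw$ form a basis of $\HH_n$, and those
with all $\alpha_j<d$ form a basis of $\HH_n^g$ \cite[Theorems 14.2.2 and 15.4.6]{K}.

We filter both algebras by degree in the $x_j$. Then $wx_j=x_{w(j)}w$ in
$\gr\HH_n$, and in addition $x_j^d=0$ in $\gr\HH_n^g$.

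The relations imply
\begin{equation}\label{X}
 [x_1+\dots+x_n,\,s_j]=2c_jc_{j+1}.
\end{equation}
Put $y_1=x_1$, $y_j=(1,j)x_1(1,j)$ and $\tau_{jl}=(1+c_jc_l)(j,l)$ for $j\neq l$.
Then $y_j$ anticommutes with $c_j$ and commutes with the other $c_l$, and
\begin{equation}\label{y}
 wy_jw^{-1}=y_{w(j)},\qquad x_j=y_j+\sum_{l<j}\tau_{lj},\qquad
 [y_j,y_l]=-[y_j,\tau_{jl}].
\end{equation}
The second formula follows by induction from $x_{j+1}=s_jx_js_j+\tau_{j,j+1}$.
The third is a conjugate of $[x_1,x_2]=0$. In $\HH_n^g$ we have $g(y_j)=0$ for
all $j$.

Let $\cR=\ZZ[\frac12][a_0,\dots,a_{m-1}]$ be a polynomial ring. The \emph{generic}
algebra is $\HH_n^g$ over $\cR$ with $f(u)=u^m+a_{m-1}u^{m-1}+\dots+a_0$. Every
cyclotomic Sergeev algebra of level $d$ is a base change of it.

\begin{theorem}[{\cite{SW}; see also \cite[Section 2.2]{LS}}]\label{SW}
Over an algebraic closure of the fraction field of $\cR$, the generic algebra is
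semisimple. It has $p_m(n)$ irreducible supermodules if $d=2m$, and
$|\PP_n^{\mathsf s,m}|$ if $d=2m+1$.
\end{theorem}

Let $t\colon\HH_n^g\to R$ take the coefficient of $x_1^{d-1}\cdots x_n^{d-1}$ in
the above basis. The next result is stated in \cite{LS} over integral domains.
It extends to all $R$ by base change from $\cR$.

\begin{theorem}[{\cite[Theorem 1.2 and Section 3]{LS}}]\label{form}
The pairing $(h,h')\mapsto t(hh')$ on $\HH_n^g$ is perfect, and
$t(hh')=(-1)^{(d-1)|h||h'|}t(h'h)$ for homogeneous $h,h'$.
\end{theorem}

For even $d$ it follows, as in \cite[Proposition 2.1]{LS}, that
\begin{equation}\label{dual}
 {\rm Z}(\HH_n^g)_{\bar0}\xrightarrow{\ \sim\ }\Hom_R\bigl(\SupTr(\HH_n^g)_{\bar0},R\bigr),
 \qquad z\mapsto t(z\,\cdot\,).
\end{equation}

\section{A generating set of $\SupTr(\HH_n^g)$}

\subsection{Relations between cycles}
Set $U=\bigoplus_{n\geq0}U_n$ with $U_n=\SupTr(\HH_n)$. This is an associative
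superalgebra with product $[h][h']=[h\otimes h']$. Similarly set
$M^g=\bigoplus_nM_n^g$ with $M_n^g=\SupTr(\HH_n^g)$. The kernel $\cJ_g$ of
$U\to M^g$ is a right ideal of $U$. For $k\geq1$ and $p\in R[x]$ define elements
of $U_k$ by
\[
 A_k(p)=[p(x_1)\gamma_k],\qquad B_k(p)=[p(x_1)c_1\gamma_k],\qquad \xi_k=B_k(1).
\]
Reading indices modulo $k$, we have $\gamma_kc_j=c_{j+1}\gamma_k$. So for
homogeneous $h\in\HH_k$,
\begin{equation}\label{move}
 [h\,c_{j+1}\gamma_k]=(-1)^{|h|}[c_j\,h\,\gamma_k].
\end{equation}

\begin{lemma}\label{cycles}
Let $k,l\geq1$ and $r\geq0$.
\begin{enumerate}
\item[(i)] $[c_j\gamma_k]=\xi_k$ for $j\in[k]$, and
$[x_1^rc_I\gamma_k]=\pm[x_1^rc_1^{|I|}\gamma_k]$ for $I\subseteq[k]$.
\item[(ii)] $A_k(x^r)=0$ if $r$ is even.
\item[(iii)] $B_k(x^{r+1})=-\sum_{j=1}^{k-1}A_j(x^r)\,\xi_{k-j}$.
\item[(iv)] $\xi_k\xi_l=-\xi_l\xi_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
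Part (i) follows by lowering indices with \eqref{move}. For (ii), put
$u_j=[x_1^rc_1c_j\gamma_k]$ for $j\in\ZZ/k\ZZ$. By \eqref{move}, $u_{j+1}=u_j$ for
$j\neq1$, and $u_2=-(-1)^ru_1$. Hence $u_1=-(-1)^ru_1$, and $u_1=A_k(x^r)$.

For (iii), take the commutator of $x_1+\dots+x_k$ with $x_1^rc_1\gamma_k$. By
\eqref{X} it equals
\[
 2x_1^{r+1}c_1\gamma_k+2\sum_{j=1}^{k-1}x_1^rc_1\gamma_j\,c_jc_{j+1}\,s_{j+1}\cdots s_{k-1}.
\]
Since $\gamma_jc_j=c_1\gamma_j$, the $j$th summand is
$x_1^r\gamma_j\otimes c_1\gamma_{k-j}$. Finally, (iv) follows by conjugating with
the permutation that interchanges the two blocks.
\end{proof}

We give $U$ and $M^g$ the filtrations induced by the degree in the $x_j$, and
write $\HH_{1,n-1}=\HH_1\otimes\HH_{n-1}$.

\begin{lemma}\label{span}
{\rm(i)} Modulo terms of lower degree and supercommutators $[z,h]^-$ with
$z\in\HH_{1,n-1}$, every monomial $x^\alpha c_Iw\in\HH_n$ is congruent to $0$ or
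to an element
\[
 \pm\,x_1^rc_1^b\gamma_k\otimes h_1\otimes\dots\otimes h_e
\]
of the same degree, where each $h_j$ has the form $c_1\gamma_l$ or
$x_1^{2s-1}\gamma_l$.

{\rm(ii)} The algebra $\gr U$ is supercommutative. It is generated by the symbols
of the $\xi_k$ and the $A_k(x^{2s-1})$, for $k,s\geq1$.
\end{lemma}

\begin{proof}
We compute in $\gr\HH_n$. After conjugation by a permutation fixing $1$, we may
assume that $w$ is a tensor product of cycles $\gamma_l$. A supercommutator with
$x_j$ or $c_j$ moves that factor one step along its cycle, up to sign. So all
such factors can be moved to the first point of their cycles. Now apply
Lemma \ref{cycles}(ii),(iii) to each tensor factor except the first. This gives
(i). Applying the same lemma to the first factor gives the generators in (ii).
Supercommutativity follows by interchanging two blocks.
\end{proof}

Since $\gr\cJ_g$ is a right ideal of $\gr U$, Lemma \ref{span} shows that
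$\gr M^g$ is a quotient algebra of $\gr U$. For $r\geq d$ we have
$A_k(x^{r-d}g)\in\cJ_g$, so the degree $r$ symbol of $A_k(x^r)$ vanishes in
$\gr M^g$. Therefore, in every level,
\begin{equation}\label{spanall}
 \text{$M_n^g$ is spanned by the $[\bb_{\mu,\ula}]$ with
 $(\mu,\ula)\in\PP_n^{\mathsf s,m}$.}
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{odd}]
For the generic algebra, Theorem \ref{SW} shows that the spanning set
\eqref{spanall} becomes a basis over the fraction field of $\cR$. It is thus
linearly independent over $\cR$, hence a basis. The general case follows by base
change.
\end{proof}

\subsection{The extra relation in even level}
From now on $d=2m$. Put $\tilde g=(g-g(0))/x$, a monic odd polynomial of degree
$2m-1$. By Lemma \ref{cycles}(iii), the ideal $\cJ_g$ contains
\begin{equation}\label{eta}
 \eta_k:=B_k(g)=f(0)\,\xi_k-\sum_{j=1}^{k-1}A_j(\tilde g)\,\xi_{k-j}.
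\end{equation}
The next proof uses a divisibility argument of the kind introduced by Feigin and
Stoyanovsky \cite{FS} for principal subspaces.

\begin{proposition}\label{upper}
The classes $[\bb_{\mu,\ula}]$ with $(\mu,\ula)\in\BB_n^m$ span $M_n^g$.
\end{proposition}

\begin{proof}
Work in $Q=\gr M^g$ and let $W_k$ be the symbol of $A_k(x^{2m-1})$. Put
$W(z)=\sum_{k\geq1}W_kz^{k-1}$ and $\xi(z)=\sum_{k\geq1}\xi_kz^{k-1}$. Taking
symbols in \eqref{eta} gives $W(z)\xi(z)=0$.

Fix $j\geq1$ and let $\Phi$ be a homogeneous component, with respect to the
variables $z_0,\dots,z_j$, of $\xi(z_1)\cdots\xi(z_j)W(z_0)$. As a polynomial in
$z_0$ over $Q[z_1,\dots,z_j]$, it vanishes at $z_0=z_1,\dots,z_j$. The Vandermonde
determinant is not a zero divisor on $Q[z_1,\dots,z_j]$, so $\Phi$ is divisible
by $\prod_{a=1}^j(z_0-z_a)$. By long division, the coefficients of the quotient
are $\ZZ[z_1,\dots,z_j]$-linear combinations of the coefficients of $z_0^s$ in
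$\Phi$ with $s\geq j$. The same then holds for all coefficients of $\Phi$.

It follows that any product $\xi_{k_1}\cdots\xi_{k_j}W_r$ with $r\leq j$ is a
linear combination of products $\xi_{l_1}\cdots\xi_{l_j}W_s$ with $s>j$.
Repeating this, we remove from the monomials in \eqref{spanall} all parts of
$\lambda^{(m)}$ that are at most $\ell(\mu)$.
\end{proof}

Fix $i\geq0$. The pairs $(\mu,\ula)\in\bigsqcup_n\BB_n^m$ such that $\mu$ has $j$
parts, all larger than $i$, have generating function
\begin{equation}\label{count}
 \frac{q^{ij+j(j+1)/2}}{\prod_{k\leq j}(1-q^k)}\cdot\frac1{\prod_{k>j}(1-q^k)}
 \cdot\prod_{k\geq1}\frac1{(1-q^k)^{m-1}}
 =\frac{q^{ij+j(j+1)/2}}{\prod_{k\geq1}(1-q^k)^m}.
\end{equation}
So the number of pairs in $\BB_n^m$ in which no part of $\mu$ is at most $i$ is
\[
 N_m(n,i):=\sum_{j\geq0}p_m\bigl(n-ij-j(j+1)/2\bigr).
\]

\section{The supercocenter in even level}

\subsection{Level two}
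In this subsection $R=\QQ$ and $g=x^2-i(i+1)$, where $i\geq0$ is an integer. Put
$L_k=A_k(x)$.

\begin{lemma}\label{witt}
In $U$ we have $[\xi_l,L_k]=2l\,\xi_{k+l}$ and $[L_k,L_l]=2(k-l)L_{k+l}$.
\end{lemma}

\begin{proof}
Put $n=k+l$ and $\gamma'=s_{l+1}\cdots s_{n-1}$. By \eqref{y},
\[
 \xi_lL_k=[c_1\gamma_l\,y_{l+1}\gamma']+\sum_{j=1}^l[c_1\gamma_l\,\tau_{j,l+1}\gamma'].
\]
Interchanging the two blocks turns the first term into $L_k\xi_l$. Conjugation by
$\gamma_l^{\,l-j}$ turns the $j$th summand into
\[
 [c_r\gamma_l\,\tau_{l,l+1}\gamma']=[c_r\gamma_n]+[c_rc_1c_{l+1}\gamma_n],
 \qquad r=l+1-j.
\]
Both terms on the right equal $\xi_n$. This is Lemma \ref{cycles}(i), except for
the second term when $r>1$. In that case \eqref{move} with $h=c_rc_1$ lowers the
index $l+1$ to $r+1$, and one more application gives $[c_rc_rc_1\gamma_n]=\xi_n$.
This proves the first formula.

Expand $L_lL_k$ and $L_kL_l$ in the same way. The terms quadratic in the $y_j$ are
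$[y_1y_{l+1}\gamma_l\gamma']$ and, after interchanging the blocks,
$[y_{l+1}y_1\gamma_l\gamma']$. By the last formula of \eqref{y}, $[L_k,L_l]$ is
therefore a linear combination of classes $[y_jc_I\sigma]$, with $\sigma$ an
$n$-cycle and $|I|$ even. Each of these is $\pm L_n$, by conjugation and
Lemma \ref{cycles}(i). So $[L_k,L_l]=\beta L_n$ for some $\beta\in\QQ$. Bracketing
with $\xi_1$ and using the Jacobi identity, we get
$2\beta\xi_{n+1}=4(k-l)\xi_{n+1}$. Finally $\xi_{n+1}\neq0$ by Theorem \ref{odd}.
\end{proof}

Let $\fl_\epsilon$ be the Lie superalgebra over $\QQ[\epsilon]$ with basis
consisting of even elements $L_k$ and odd elements $\xi_k$ ($k\geq1$), and
brackets
\[
 [L_k,L_l]=2(k-l)L_{k+l},\qquad[\xi_l,L_k]=2(l+\epsilon)\xi_{k+l},\qquad
 [\xi_k,\xi_l]^-=0 .
\]
We grade its enveloping algebra $\mathbf U(\fl_\epsilon)$ by giving $L_k$ and
$\xi_k$ weight $k$. Let $\fl_0$ be the specialization at $\epsilon=0$. By
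Lemmas \ref{cycles}(iv) and \ref{witt} there is a homomorphism
$\mathbf U(\fl_0)\to U$. Put
\[
 \eta_k^\epsilon=-\bigl(i(i+1)+2i\epsilon\bigr)\xi_k-\sum_{r=1}^{k-1}L_r\xi_{k-r}
 \ \in\mathbf U(\fl_\epsilon).
\]
By \eqref{eta}, the image of $\eta_k^0$ in $U$ is $\eta_k$.

\begin{lemma}\label{present}
We have $M^g\cong\mathbf U(\fl_0)\big/\sum_{k\geq1}\eta_k^0\,\mathbf U(\fl_0)$ as
graded vector spaces.
\end{lemma}

\begin{proof}
The polynomial $xg$ has degree $3$. By Theorem \ref{odd} and the PBW theorem, the
map $\mathbf U(\fl_0)\to M^{xg}$ is bijective. The kernel of $M_n^{xg}\to M_n^g$
is the image of
\[
 \psi\colon\HH_n^{xg}\to M_n^{xg},\qquad h\mapsto[g(x_1)h].
\]
Since $g(x_1)$ is even and central in $\HH_{1,n-1}$, the map $\psi$ kills $[z,h]^-$
for $z\in\HH_{1,n-1}$. It also kills $x_1\HH_n^{xg}$. Moreover $x_j^3=0$ in
$\gr\HH_n^{xg}$. By Lemma \ref{span}(i) and induction on the degree, the image of
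$\psi$ is spanned by the images of $A_k(g)u$ and $B_k(g)u$, where $u$ is a product
of elements $L_l$ and $\xi_l$. Now $A_k(g)=0$ by Lemma \ref{cycles}(ii), and
$B_k(g)=\eta_k$.
\end{proof}

We now use a truncation of the wedge representation of Feigin and Fuchs
\cite{FF}.

\begin{proposition}\label{leveltwo}
For $g=x^2-i(i+1)$ we have $\dim_\QQ M_n^g\geq N_1(n,i)$.
\end{proposition}

\begin{proof}
Let $E$ be the weight $n$ part of
$\mathbf U(\fl_\epsilon)/\sum_k\eta_k^\epsilon\mathbf U(\fl_\epsilon)$. It is a
finitely generated $\QQ[\epsilon]$-module, and $E/\epsilon E\cong M_n^g$ by
Lemma \ref{present}. So it suffices to show that $E$ has rank at least
$N_1(n,i)$.

Let $V$ be the $\QQ(\epsilon)$-space with basis $e_s$, $s\geq-n$. Let $\xi_l$ act
on the right of $\bigwedge V$ by $w\xi_l=w\wedge e_l$, and let $L_k$ act as the
derivation with $e_sL_k=2(s+\epsilon)e_{s+k}$. These operators satisfy the
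relations of $\fl_\epsilon$. Put $v=e_{-n}\wedge\dots\wedge e_i$.

We claim that $v\eta_k^\epsilon=0$. For $-n\leq s\leq i$ write
$v=v^{(s)}\wedge e_s$, where $v^{(s)}$ is, up to sign, the product with $e_s$
omitted. Then
\[
 v\sum_{r=1}^{k-1}L_r\xi_{k-r}
 =\sum_{s=-n}^i2(s+\epsilon)\,v^{(s)}\wedge\sum_{r=1}^{k-1}e_{s+r}\wedge e_{k-r}.
\]
A term can be nonzero only if $s+r>i$, and either $k-r>i$ or $k-r=s$. For fixed
$s$, the terms of the first kind run over all ordered pairs of indices larger
than $i$ with sum $s+k$, so they cancel. A term of the second kind occurs exactly
when $1\leq s\leq i<k$, and it equals $-2(s+\epsilon)\,v\wedge e_k$. The total is
$-(i(i+1)+2i\epsilon)\,v\xi_k$. This also holds for $k\leq i$, when $v\xi_k=0$.
The claim follows.

Thus $u\mapsto vu$ is defined on $E$. For $j\geq0$ and a partition
$\lambda=(\lambda_1,\dots,\lambda_l)$ of $n-ij-j(j+1)/2$, its image contains
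\[
 v\,\xi_{i+1}\cdots\xi_{i+j}L_{\lambda_1}\cdots L_{\lambda_l}
 \ \in\ \textstyle\bigwedge^{N}V,\qquad N=n+i+j+1 .
\]
Identify $\bigwedge^NV$ with the alternating polynomials in $N$ variables, with
$e_s$ corresponding to the exponent $s+n$. This vector is a polynomial in
$\epsilon$. Its leading coefficient is $\pm2^l$ times the product of the
Vandermonde determinant and the power sum symmetric polynomial indexed by
$\lambda$. As $|\lambda|\leq N$, these leading coefficients are linearly
independent over $\QQ$. So the $N_1(n,i)$ vectors are linearly independent over
$\QQ(\epsilon)$.
\end{proof}

\subsection{Higher level}
The following lemma is a weak form of the Morita reduction theorem of Dipper and
Mathas \cite{DM}; see \cite{LS2} for quiver Hecke superalgebras. We prove the
version that we need.

\begin{lemma}\label{product}
Let $R$ be an algebraically closed field, and let $g_1,g_2$ be monic even
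polynomials of positive degree. Suppose that no eigenvalue of an $x_j^2$ on one of
$\HH_1^{g_1},\dots,\HH_n^{g_1}$ is an eigenvalue of an $x_l^2$ on one of
$\HH_1^{g_2},\dots,\HH_n^{g_2}$. Then
\[
 \dim M_n^{g_1g_2}\geq\sum_{a=0}^n\dim M_a^{g_1}\cdot\dim M_{n-a}^{g_2}.
\]
\end{lemma}

\begin{proof}
Put $C_a=\HH_a^{g_1}\otimes\HH_{n-a}^{g_2}$ and
$Y_a=\HH_n\otimes_{\HH_a\otimes\HH_{n-a}}C_a$. Then $Y_a$ is a free right
$C_a$-module with basis $w\otimes1$, where $w$ runs over the minimal length
representatives of $\Sym_n/(\Sym_a\times\Sym_{n-a})$.

First we check that $g_1(x_1)g_2(x_1)$ kills $Y_a$. This is clear for $a=0,n$.
Otherwise $Y_a$ is generated over $\HH_{1,n-1}$ by $1\otimes C_a$ and
$\gamma_{a+1}\otimes C_a$. The submodule $Y'$ generated by $1\otimes C_a$ is
killed by $g_1(x_1)$. The defining relations give
\[
 g_2(x_1)\gamma_{a+1}\in\gamma_{a+1}g_2(x_{a+1})+\HH_{1,n-1}\HH_a ,
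\]
so $g_2(x_1)Y_a\subseteq Y'$, as required. Summing the diagonal matrix entries of
the left action now defines maps
\[
 \tr_a\colon M_n^{g_1g_2}\to\SupTr(C_a)=M_a^{g_1}\otimes M_{n-a}^{g_2}.
\]

Choose a polynomial $\varphi$ such that $\varphi(x_j^2)=1$ in $\HH_b^{g_1}$ and
$\varphi(x_j^2)=0$ in $\HH_b^{g_2}$ for all $j\leq b\leq n$. Put
$e_a=\prod_{j\leq a}\varphi(x_j^2)\prod_{j>a}(1-\varphi(x_j^2))$. The matrix of
$e_a$ on $Y_b$ is triangular with respect to the length of $w$. Its diagonal entry
at $w$ is $1$ if $b=a$ and $w=1$, and is $0$ otherwise. Hence $e_a^{n!}$ kills $Y_b$
for $b\neq a$, and projects $Y_a$ onto $1\otimes C_a$. For
$h\in\HH_a\otimes\HH_{n-a}$ we obtain $\tr_b[he_a^{n!}]=\delta_{ab}[h]$. So
$\bigoplus_a\tr_a$ is surjective.
\end{proof}

For the generic polynomial $f$ and $i\geq0$, put $\pi_i=f(i(i+1))\in\cR$. These
elements are distinct, and each is monic of degree one in $a_0$. They are
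therefore pairwise non-associate primes of the unique factorization domain
$\cR$. Let $K_i$ be an algebraic closure of the fraction field of $\cR/(\pi_i)$.

\begin{proposition}\label{lower}
For the generic algebra we have $\dim_{K_i}(K_i\otimes_\cR M_n^g)\geq N_m(n,i)$.
\end{proposition}

\begin{proof}
For $m=1$ this is Proposition \ref{leveltwo}, so let $m\geq2$. Over $K_i$ we have
$g=g_1g_2$, where $g_1=x^2-i(i+1)$ and $g_2=f_2(x^2)$ is generic of level $2m-2$.
The eigenvalues of the $x_j^2$ on $\HH_b^{g_1}$ are algebraic over $\QQ$. We claim
that those on $\HH_b^{g_2}$ are transcendental.

For $j=1$ they are roots of $f_2$, so the claim holds. For the induction step we
use Nazarov's intertwiner $\Phi_j$ (see \cite{N} and \cite[Section 14.8]{K}), which
satisfies
\[
 \Phi_jx_{j+1}^2=x_j^2\Phi_j,\qquad
 \Phi_j^2=2x_j^2+2x_{j+1}^2-(x_j^2-x_{j+1}^2)^2 .
\]
Let $u$ be a joint eigenvector of $x_j^2,x_{j+1}^2$ with eigenvalues
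$\beta,\alpha$. If $\Phi_ju\neq0$, then $\alpha$ is an eigenvalue of $x_j^2$.
Otherwise $(\alpha-\beta)^2=2(\alpha+\beta)$. In both cases $\alpha$ is
transcendental.

Lemma \ref{product}, Proposition \ref{leveltwo} and Theorem \ref{SW} now give the
lower bound $\sum_aN_1(a,i)\,p_{m-1}(n-a)=N_m(n,i)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{even}]
By base change, it is enough to prove the isomorphism for the generic algebra.

\smallskip
{\it Step 1. We show that $P_\mu[\bb_{\mu,\ula}]=0$.}
By Lemma \ref{span}(ii), the odd part of $U_k$ is spanned by products of
generators which begin with some $\xi_l$. Working over $\ZZ[\frac12]$, we can
therefore write
\[
 B_k(x^{2s})\in\kappa_{k,s}\,\xi_k+\sum_{l<k}\xi_lU_{k-l},\qquad
 \kappa_{k,s}\in\ZZ[\tfrac12],\quad\kappa_{k,0}=1 .
\]
Put $\kappa_k=\sum_{s=0}^ma_s\kappa_{k,s}$, where $a_m=1$. This element is monic of
degree one in $a_0$. Since $B_k(g)\in\cJ_g$, we have
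$\kappa_k\xi_k\in\cJ_g+\sum_{l<k}\xi_lU$, and induction gives
$\kappa_1\cdots\kappa_k\,\xi_k\in\cJ_g$. So $\kappa_1\cdots\kappa_k$ kills
$[\bb_{\mu,\ula}]$ whenever $\mu\neq\emptyset$ and $\min\mu\leq k$.

We claim that $\kappa_k=\pi_{k-1}$. Assume this for smaller indices. If
$\kappa_1\cdots\kappa_k$ were nonzero in $K_{k-1}$, then $K_{k-1}\otimes M_k^g$
would be spanned by the $p_m(k)$ classes $[\bb_{\emptyset,\ula}]$. This contradicts
Proposition \ref{lower}, because $N_m(k,k-1)=p_m(k)+1$. Hence $\pi_{k-1}$ divides
$\pi_0\cdots\pi_{k-2}\,\kappa_k$, so it divides $\kappa_k$. Both are monic of degree
one in $a_0$, so they are equal. Thus $\kappa_1\cdots\kappa_k=P_k$.

Together with Proposition \ref{upper}, this shows that the map in the theorem is
well defined and surjective.

\smallskip
{\it Step 2. We show that the map is injective.}
Suppose that $\sum r_{\mu,\ula}[\bb_{\mu,\ula}]=0$, where the sum runs over
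$\BB_n^m$ and $r_{\mu,\ula}\in\cR$.

Over the fraction field of $\cR$, the classes with $\mu\neq\emptyset$ vanish. The
other $p_m(n)$ classes span, so they form a basis by Theorem \ref{SW}. Hence
$r_{\emptyset,\ula}=0$.

Over $K_i$, the classes with $\mu\neq\emptyset$ and $\min\mu\leq i$ vanish by
Step 1. The other $N_m(n,i)$ classes span, so they form a basis by
Proposition \ref{lower}. Hence $\pi_i$ divides $r_{\mu,\ula}$ for every
$i<\min\mu$. The $\pi_i$ are non-associate primes, so $P_\mu$ divides
$r_{\mu,\ula}$, as required.

\smallskip
{\it Step 3. We prove the last assertion.}
Now let $R$ be arbitrary. We have $\SupTr(\HH_n^g)_{\bar0}\cong R^{p_m(n)}\oplus T$,
where $T$ is the sum of the $R/(P_\mu)$ with $\ell(\mu)$ even and positive. A
surjective endomorphism of a finitely generated module is bijective, so this is
free of rank $p_m(n)$ exactly when $T=0$. Put $k=\lfloor(n-1)/2\rfloor$. Every
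$P_\mu$ occurring in $T$ divides $P_k$. For $n\geq3$, $P_k$ itself occurs, with
$\mu=(n-k,k)$. For $n\leq2$ we have $T=0$ and $P_k=1$.
\end{proof}

\begin{example}
Let $n=3$ and $g=x^2-a$. Theorem \ref{even} gives
$\SupTr(\HH_3^g)_{\bar0}\cong R^3\oplus R/(a)$, where the last summand is generated
by the class of $h=c_1c_2s_2$. The torsion can be seen directly. We have
$[x_1,x_1h]=2ah$. When $a=0$, the class $[h]$ maps to a basis element of the
supercocenter of the level one algebra.
\end{example}

\section{On the center ${\rm Z}(\HH_n^g)$}

We continue to assume $d=2m$. To locate $\ZJM$ inside the center, we need some
values of the form $t$.

For $J\subseteq[n-1]$ let $w_J$ be the product of the $s_j$, $j\in J$, in
increasing order. Its $n-|J|$ cycles, fixed points included, are intervals. For a
polynomial $p$ in commuting variables $x_1,\dots,x_n$, let $\langle p\rangle_J$ be
the coefficient of $(x_1\cdots x_n)^{d-1}$ in
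\[
 p\cdot\prod_{j\in J}\ \sum_{a\geq0}x_j^ax_{j+1}^{-a-1}.
\]

\begin{lemma}\label{residue}
Suppose that $|\alpha|+n-|J|\leq dn$.
\begin{enumerate}
\item[(i)] If $I$ meets some cycle of $w_J$ in an odd number of points, then
$t(x^\alpha c_Iw_J)=0$.
\item[(ii)] We have $t(x^\alpha w_J)=\langle x^\alpha\rangle_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cyc(w)$ be the number of cycles of $w$. Let $\cF_e\subseteq\HH_n^g$ be the
span of the elements $y_{j_1}\cdots y_{j_r}c_Iw$ with $r+\cyc(w)\leq e$.
Multiplication by a transposition changes $\cyc$ by $\pm1$. So \eqref{y} shows that
$x_j\cF_e\subseteq\cF_{e+1}$, and that the $y_j$ can be reordered at the cost of
terms of $\cF_e$ with smaller $r$. As $g(y_j)=0$, it follows that $\cF_e$ is spanned
by the $y^\beta c_Iw$ with all $\beta_j<d$ and $|\beta|+\cyc(w)\leq e$. Such an
element equals $x^\beta c_Iw$ up to terms of lower degree. It is therefore killed
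by $t$ unless $\beta=(d-1,\dots,d-1)$ and $w=1$. Hence $t(\cF_{dn-1})=0$.

Suppose first that $\alpha$ is supported on the first points of the cycles of
$w_J$. If all $\alpha_j<d$, then $x^\alpha c_Iw_J$ is a basis element, and (i) and
(ii) hold by the definition of $t$. Otherwise $\langle x^\alpha\rangle_J=0$, and we
show that $x^\alpha c_Iw_J\in\cF_{dn-1}$. If $j$ is the first point of a cycle and
$l<j$, then $(l,j)w_J$ has fewer cycles than $w_J$. So \eqref{y} gives
$x^\alpha c_Iw_J\equiv y^\alpha c_Iw_J$ modulo $\cF_{dn-1}$. The right side lies in
$\cF_{dn-1}$, because some $\alpha_j\geq d$ and $g(y_j)=0$.

In general we use induction on $|J|$ and then on $\sum_jj\alpha_j$. We may assume
that $x^\alpha=x^\beta x_{j+1}$ with $j\in J$. If $b$ is the first point of the
cycle through $j$, then
$w_Jx_j=x_{j+1}w_J-(1+c_bc_{j+1})w_{J\setminus\{j\}}$. Since $t$ is a supertrace,
\[
 t(x^\beta c_Ix_{j+1}w_J)=t(x_jx^\beta c_Iw_J)
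 +t\bigl(x^\beta c_I(1+c_bc_{j+1})w_{J\setminus\{j\}}\bigr).
\]
All terms on the right satisfy the inequality in the lemma. In case (i) they all
vanish by induction. In case (ii) the term containing $c_bc_{j+1}$ vanishes by
(i), and we conclude with the identity
$\langle(x_{j+1}-x_j)x^\beta\rangle_J=\langle x^\beta\rangle_{J\setminus\{j\}}$.
\end{proof}

\begin{proposition}\label{JM}
If $R$ is a field, the linear forms $z\mapsto t(z\,\bb_{\emptyset,\ula})$ on $\ZJM$,
for $\ula\in\PP_n^m$, are linearly independent.
\end{proposition}

\begin{proof}
Take indeterminates $\phi_s$ of weight $2s$, for $s\geq0$, and put
$\phi(x)=\sum_s\phi_sx^{2s}$. The coefficients of $\phi(x_1)\cdots\phi(x_n)$ lie in
$\ZJM$. So it suffices to prove that the series
\[
 \Theta_{\ula}=t\bigl(\phi(x_1)\cdots\phi(x_n)\,\bb_{\emptyset,\ula}\bigr)
\]
are linearly independent. For $k\geq1$ and odd $r<d$, define, using $k$ variables,
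\[
 G_{k,r}=\bigl\langle x_1^r\,\phi(x_1)\cdots\phi(x_k)\bigr\rangle_{[k-1]} .
\]
This is a polynomial in the $\phi_s$, homogeneous of weight $dk-1-r$. Write
$\bb_{\emptyset,\ula}=\bigotimes_ax_1^{r_a}\gamma_{k_a}$. By Lemma \ref{residue}(ii),
the components of $\Theta_{\ula}$ of weight less than $\sum_a(dk_a-1-r_a)$ vanish,
and the component of that weight is $\prod_aG_{k_a,r_a}$. Different $\ula$ give
different monomials in the $G_{k,r}$. It remains to show that the $G_{k,r}$ are
algebraically independent.

The rule $2s=dk-1-r$ is a bijection between the pairs $(k,r)$ and the integers
$s\geq0$. We have $G_{1,d-1}=\phi_0$. For $s>0$, the number
$\langle x_1^rx_j^{2s}\rangle_{[k-1]}$ is $0$ if $j<k$, because $x_k$ then has a
negative exponent in every term. For $j=k$ it is $1$: the only contribution takes
$a=ld-1-r$ in the $l$th factor of the product. Hence
\[
 G_{k,r}\in\phi_0^{k-1}\phi_s+R[\phi_0,\dots,\phi_{s-1}],
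\]
and algebraic independence follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{center}]
Let $z$ be odd and central. For odd $h$ we have $t(hz)=-t(zh)=-t(hz)$, and for even
$h$ we have $t(hz)=0$ by parity. So $z=0$ by Theorem \ref{form}.

By \eqref{dual} and Theorem \ref{even}, the map
$z\mapsto\bigl(t(z\,\bb_{\mu,\ula})\bigr)$ is an isomorphism
\[
 {\rm Z}(\HH_n^g)\xrightarrow{\ \sim\ }R^{\PP_n^m}\oplus
 \bigoplus_{\substack{(\mu,\ula)\in\BB_n^m\\ \ell(\mu)>0\text{ even}}}\Ann_R(P_\mu).
\]
We claim that it maps $\ZJM$ onto the first summand. Over $\cR$ the other summands
are zero. The cokernel of $\ZJM\to\cR^{\PP_n^m}$ is finitely generated, and it
vanishes modulo every maximal ideal by Proposition \ref{JM}. So it is zero, and
the claim holds over $\cR$. For general $R$, the module $\ZJM$ is spanned by the
images of the generic symmetric polynomials, so the claim follows by
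specialization.

The final assertion follows as in Step 3 of the proof of Theorem \ref{even}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{field}]
(i) If no $f(i(i+1))$ vanishes, then ${\rm Z}(\HH_n^g)=\ZJM$. Otherwise, with $i$ as
in the statement, $P_\mu=0$ exactly when all parts of $\mu$ are larger than $i$.
Now use Theorem \ref{center} and \eqref{count} with $j=2r$.

(ii) Let $H$ be the cyclotomic Sergeev algebra over $R[[\epsilon]]$ defined by
$f+\epsilon$. For this polynomial all $P_k$ are nonzero, so by
Theorem \ref{center} the center of $H$ consists of symmetric polynomials in the
$x_j^2$. A central idempotent $e$ of $\HH_n^g=H/\epsilon H$ lifts to an idempotent
$\tilde e\in H$. The direct summands $\tilde eH(1-\tilde e)$ and
$(1-\tilde e)H\tilde e$ of $H$ vanish modulo $\epsilon$, so they are zero by
Nakayama's lemma. Hence $\tilde e$ is central, and $e\in\ZJM$.

Suppose that $R$ is algebraically closed. Irreducible supermodules in different
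blocks are distinguished by a block idempotent, which lies in $\ZJM$. Those in the
same block have the same central character, because the center of a block is
local.
\end{proof}

\begin{thebibliography}{HMSW}

\bibitem[B]{B} J.~Brundan, \emph{Centers of degenerate cyclotomic Hecke algebras
and parabolic category $\mathcal O$}, Represent. Theory \textbf{12} (2008),
236--259.

\bibitem[BK]{BK} J.~Brundan and A.~Kleshchev, \emph{Hecke--Clifford superalgebras,
crystals of type $A_{2\ell}^{(2)}$ and modular branching rules for
$\widehat S_n$}, Represent. Theory \textbf{5} (2001), 317--403.

\bibitem[CLLS]{CLLS} S.~Cautis, A.~D.~Lauda, A.~M.~Licata and J.~Sussan,
\emph{W-algebras from Heisenberg categories}, arXiv:1501.00589.

\bibitem[DM]{DM} R.~Dipper and A.~Mathas, \emph{Morita equivalences of
Ariki--Koike algebras}, Math. Z. \textbf{240} (2002), 579--610.

\bibitem[FF]{FF} B.~L.~Feigin and D.~B.~Fuchs, \emph{Invariant skew-symmetric
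differential operators on the line and Verma modules over the Virasoro algebra},
Funct. Anal. Appl. \textbf{16} (1982), 114--126.

\bibitem[FS]{FS} B.~L.~Feigin and A.~V.~Stoyanovsky, \emph{Quasi-particles models
for the representations of Lie algebras and geometry of flag manifold},
arXiv:hep-th/9308079.

\bibitem[HMSW]{HMSW} J.~Hu, A.~Mathas, L.~Shi and B.~Webster, \emph{The center
conjecture for cyclotomic Hecke algebras and cohomology of quiver varieties},
arXiv:2610.25101.

\bibitem[K]{K} A.~Kleshchev, \emph{Linear and projective representations of
symmetric groups}, Cambridge Tracts in Mathematics 163, Cambridge University
Press, 2005.

\bibitem[LS1]{LS} S.~Li and L.~Shi, \emph{On the (super)cocenter of cyclotomic
Sergeev algebras}, arXiv:2501.18260.

\bibitem[LS2]{LS2} S.~Li and L.~Shi, \emph{Frobenius forms and semisimplicity of
cyclotomic quiver Hecke superalgebras}, arXiv:2610.29403.

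\bibitem[N]{N} M.~Nazarov, \emph{Young's symmetrizers for projective
representations of the symmetric group}, Adv. Math. \textbf{127} (1997),
190--257.

\bibitem[OR]{OR} C.~O.~O\u{g}uz and M.~Reeks, \emph{Trace of the twisted
Heisenberg category}, arXiv:1702.08108.

\bibitem[Ru]{Ru} O.~Ruff, \emph{Centers of cyclotomic Sergeev superalgebras},
arXiv:0811.3991.

\bibitem[SW]{SW} L.~Shi and J.~Wan, \emph{On representation theory of cyclotomic
Hecke--Clifford algebras}, arXiv:2501.06763.

\end{thebibliography}

\end{document}
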